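\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\IC}{\mathrm{IC}}
\newcommand{\CC}{\mathrm{CC}}
\newcommand{\Eu}{\mathrm{Eu}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\rk}{rk}

\title{Microlocal multiplicity by deletion and contraction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Yiyu Wang's formula for the microlocal multiplicity of a matroid Schubert variety. Forgetting one coordinate gives a deletion--contraction relation, in which all unwanted terms vanish by the biduality theorem. A similar relation shows that the multiplicity is nonnegative for every matroid, as Wang conjectured.
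\end{abstract}

\maketitle

\section{Introduction}

When a geometric invariant of a hyperplane arrangement turns out to be a value of the characteristic polynomial, one expects deletion and contraction to explain it. This paper gives such an explanation for the values that occur in the characteristic cycle of a matroid Schubert variety.

Let $E$ be a finite set, and let $V\subset\C^E$ be a subspace of dimension $d$ lying in no coordinate hyperplane. Its matroid $M$ is loopless of rank $d$. The \emph{matroid Schubert variety} $Y$ is the closure of $V$ in $(\PP^1)^E$. In any power of $\PP^1$, we write $\infty$ for the point all of whose coordinates are infinite. The \emph{microlocal multiplicity} $m_M$ is the coefficient of the cotangent space $T^*_\infty(\PP^1)^E$ in the characteristic cycle of the intersection complex $\IC_Y$. Our main purpose is a new proof of the following theorem.

\begin{theorem}[{\cite[Theorem 1.1]{Wan}}]\label{main}
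For every such $V$,
\[
m_M=(-1)^d\sum_{F\in\LL(M)}2^{\rk F}\chi_{M^F}(1/2)\,P_{M_F}(1).
\]
Here $\LL(M)$ is the lattice of flats, $M^F$ and $M_F$ are the localization and the contraction at $F$, and $\chi$ and $P$ are the characteristic and Kazhdan--Lusztig polynomials.
\end{theorem}

Like Wang, we pass from $\IC_Y$ to the function given by the Euler characteristics of its stalks. The theorem then reduces to finding one number: the coefficient $c(V)$ of the point $\infty$ when the indicator function of $V$ is expanded in local Euler obstructions. We push this expansion forward along the map that forgets a coordinate $e$. By biduality, only two terms can contribute at $\infty$, one from a point and one from a projective line. This gives
\[
c(V\backslash e)=c(V)+2\,c(V/e),
\]
where $2$ is the Euler characteristic of the line. Hence $c(V)=2^d\chi_M(1/2)$.

In \cite{Wan}, Theorem \ref{main} is deduced from a formula for the Euler obstruction of $Y$. We do not need that formula, but we recover it.

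\begin{theorem}[{\cite[Theorem 1.2]{Wan}}]\label{euler}
For every such $V$, we have $\Eu_Y(\infty)=\chi_M(2)$.
\end{theorem}

The formula in Theorem \ref{main} defines $m_M$ for any loopless matroid. Wang conjectured that this number is nonnegative, and is zero exactly when $M$ has a Boolean summand. The second assertion has to be read after simplification, since $m_M=0$ when $M$ consists of two parallel elements. With this reading, a separate combinatorial argument proves the conjecture.

\begin{theorem}\label{positive}
Every loopless matroid $M$ satisfies $m_M\geq0$. Equality holds if and only if $M$ has a connected component of rank one.
\end{theorem}

Wang's proof of Theorem \ref{main} combines Aluffi's formula for cones \cite{Alu} with the Chern--Schwartz--MacPherson cycles of matroids \cite{LRS} on the wonderful compactification. The result is a sum of products of beta invariants over descending flags, which is evaluated by M\"obius function identities; its value $c_M$ is our $-c(V)$. More recently, Briand, Kayser and Weigert \cite{BKW} found all polar degrees of a reciprocal linear space, and these also determine $\Eu_Y(\infty)$. Their calculation takes place on the bipermutohedral variety and again passes through a sum over flags. The proof below constructs no resolution of $Y$, computes no Chern classes or intersection numbers, and involves no flags.

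The forgetful map is borrowed from Braden and Vysogorets \cite{BV}, who used it to explain their deletion formula for Kazhdan--Lusztig polynomials. Related maps give deletion--contraction relations in \cite{LRS} and \cite{BEST}. The link between Euler obstructions and dual varieties is classical; see Ernstr\"om \cite{Ern}. The new step is Lemma \ref{vanishing}.

Section 2 states the standard facts that we use. We prove the recursion for $c(V)$ in Section 3, and we solve it and deduce Theorem \ref{euler} in Section 4. Section 5 contains the proofs of Theorems \ref{main} and \ref{positive}.

\section{Background}

\subsection{The orbits of a matroid Schubert variety}

Let $V\subset\C^E$ be any subspace. For $S\subset E$, let $V^S\subset\C^S$ and $V_S\subset\C^{E\setminus S}$ be the image and the kernel of the projection $V\to\C^S$. The matroid $M$ of $V$ has rank function $\rk S=\dim V^S$. The subspaces $V^S$ and $V_S$ realize the restriction $M^S$ and the contraction $M_S=M/S$. For $e\in E$, put $V\backslash e=V^{E\setminus\{e\}}$ and $V/e=V_{\{e\}}$. The characteristic polynomial is
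\begin{equation}\label{whitney}
\chi_M(t)=\sum_{S\subset E}(-1)^{|S|}t^{\rk M-\rk S}.
\end{equation}
It vanishes if $M$ has a loop, and otherwise equals $\sum_{F\in\LL(M)}\mu(\emptyset,F)t^{\rk M-\rk F}$.

Suppose that $M$ is loopless. The additive group $V$ acts on $(\PP^1)^E$ by translation, and its orbits in $Y$ are
\[
O_F=V^F\times\{\infty\}^{E\setminus F},\qquad F\in\LL(M);
\]
see \cite[proof of Theorem 14]{HW}. The closure of $O_F$ is $Y_F=\bigcup_{G\subset F}O_G$. In particular $O_E=V$ and $Y_\emptyset=\{\infty\}$.

By Elias, Proudfoot and Wakefield \cite[Section 3]{EPW}, the stalk of $\IC_Y[-d]$ at a point of $O_F$ has Poincar\'e polynomial $P_{M_F}(t^2)$. The stalkwise Euler characteristic of $\IC_Y$ is therefore
\begin{equation}\label{stalks}
\chi(\IC_Y)=(-1)^d\sum_{F\in\LL(M)}P_{M_F}(1)\,\one_{O_F}.
\end{equation}

\subsection{Local Euler obstructions and characteristic cycles}

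Let $X$ be a smooth complex variety and $Z\subset X$ an irreducible closed subvariety. The local Euler obstruction $\Eu_Z$ of \cite{Mac} is a constructible function that is zero off $Z$ and equals $1$ at the smooth points of $Z$. Its value at $z$ depends only on the germ $(Z,z)$, and $\Eu_{W\times Z}(w,z)=\Eu_Z(z)$ when $W$ is smooth.

These functions form a basis of the group of constructible functions on $X$. We write $[\varphi:Z]$ for the coefficient of $\Eu_Z$ in $\varphi$. By the properties above, this coefficient is unchanged by isomorphisms, by restriction to an open set meeting $Z$, by closed embeddings of $X$, and by taking the product with a smooth variety.

Let $T^*_ZX$ be the closure of the conormal bundle of the smooth locus of $Z$. The characteristic cycle of $\varphi$ is
\[
\CC(\varphi)=\sum_Z(-1)^{\dim Z}[\varphi:Z]\;T^*_ZX.
\]
By Kashiwara's index theorem, a constructible complex has the same characteristic cycle as its stalkwise Euler characteristic; see \cite[Chapter IX]{KS} or \cite[Section 3]{MS}. Thus
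\begin{equation}\label{coefficient}
m_M=[\chi(\IC_Y):\infty].
\end{equation}

Let $p:X\to X'$ be a proper map of smooth varieties. The pushforward $p_*$ of constructible functions is the linear map with $(p_*\one_W)(q)=\chi(W\cap p^{-1}(q))$ for every locally closed subvariety $W$. Characteristic cycles commute with proper pushforward \cite[Proposition 9.4.2]{KS}, \cite[Proposition 3.46]{MS}. We need only the resulting bound on supports: $\CC(p_*\varphi)$ is supported on the covectors $(p(z),\xi)$ for which $(z,p^*\xi)$ lies in the support of $\CC(\varphi)$. For $\varphi=\Eu_Z$ this gives the following statement.

\begin{proposition}\label{support}
Let $q\in X'$ be a point with $[p_*\Eu_Z:q]\neq0$. Then for every $\xi\in T^*_qX'$ there is a point $z\in p^{-1}(q)$ with $(z,p^*\xi)\in T^*_ZX$.
\end{proposition}

\subsection{Dual cones}

Let $C\subset\C^E$ be an irreducible closed cone. Its \emph{dual cone} $C^\vee$ is the closure of the projection of $T^*_C\C^E\subset\C^E\times(\C^E)^*$ to the second factor. It is irreducible because $T^*_C\C^E$ is. The dual cone of a linear subspace is its annihilator.

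\begin{theorem}[{Biduality, \cite[Chapter 1, Theorem 1.1]{GKZ}}]\label{biduality}
We have $(C^\vee)^\vee=C$.
\end{theorem}

\section{Local Euler obstructions under deletion}

The goal of this section is the recursion in Proposition \ref{recursion}. For any subspace $V\subset\C^E$, view $\one_V$ as a function on $(\PP^1)^E$ and put
\[
c(V)=[\one_V:\infty].
\]
If $E$ is empty, then $c(V)=1$. If $M$ has a loop, then $\one_V$ vanishes near $\infty$, so $c(V)=0$. For the rest of the section, $M$ is loopless.

\begin{lemma}\label{expansion}
We have $\one_V=\sum_{F\in\LL(M)}c(V_F)\,\Eu_{Y_F}$.
\end{lemma}

\begin{proof}
The function $\Eu_{Y_F}$ is invariant under $V$, equals $1$ on $O_F$, and vanishes off $Y_F$. So the functions $\Eu_{Y_F}$ and $\one_{O_F}$ are related by a unitriangular matrix, and $\one_V=\one_{O_E}$ is a combination of the $\Eu_{Y_F}$.

To find the coefficient of $\Eu_{Y_F}$, choose a linear map $\sigma:\C^F\to\C^{E\setminus F}$ with $(u,\sigma u)\in V$ for all $u\in V^F$. The open set $\C^F\times(\PP^1)^{E\setminus F}$ meets $Y_F$ in $O_F$. Its automorphism $(u,z)\mapsto(u,z+\sigma u)$ fixes $O_F$ and carries $V^F\times V_F$ onto $V$. Therefore
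\[
[\one_V:Y_F]=[\one_{V^F\times V_F}:V^F\times\{\infty\}]=[\one_{V_F}:\infty]=c(V_F).\qedhere
\]
\end{proof}

Fix $e\in E$, and let $p:(\PP^1)^E\to(\PP^1)^{E\setminus\{e\}}$ forget the coordinate $x_e$. The fiber $L=p^{-1}(\infty)$ is a projective line.

\begin{lemma}\label{vanishing}
If $F$ is a flat with $[p_*\Eu_{Y_F}:\infty]\neq0$, then $F\subset\{e\}$.
\end{lemma}

\begin{proof}
The coordinates $y_i=1/x_i$ identify the chart $A=(\PP^1\setminus\{0\})^E$ with a vector space whose origin is $\infty$. Since $Y_F$ contains $\infty$ and is stable under scaling, $C=Y_F\cap A$ is an irreducible closed cone in $A$, dense in $Y_F$.

Let $\xi=\sum_{i\neq e}a_i\,dy_i$, with arbitrary $a_i\in\C$. By Proposition \ref{support}, there is a point $z\in L$ with $(z,\xi)\in T^*_{Y_F}(\PP^1)^E$. We may take $z$ in $A$. Indeed, translation by $v\in V$ preserves $Y_F$ and $L$. It also preserves $\xi$ along $L$, because it acts by $y_i\mapsto y_i/(1+v_iy_i)$, which has derivative $1$ at $y_i=0$. The only point of $L$ outside $A$ has $x_e=0$, and any $v$ with $v_e\neq0$ moves it into $A$. Such a $v$ exists since $e$ is not a loop.

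It follows that $C^\vee$ contains every such $\xi$, so it contains the hyperplane $\{a_e=0\}$. Being irreducible, $C^\vee$ is this hyperplane or the whole dual space. By Theorem \ref{biduality}, $C$ is the $y_e$-axis or the origin. Hence $Y_F\subset L$, which means that $F\subset\{e\}$.
\end{proof}

\begin{proposition}\label{recursion}
For every $e\in E$, we have $c(V\backslash e)=c(V)+2\,c(V/e)$.
\end{proposition}

\begin{proof}
The fibers of $V\to V\backslash e$ are points or affine lines, so $p_*\one_V=\one_{V\backslash e}$. Applying $p_*$ to Lemma \ref{expansion} and taking the coefficient of $\infty$ gives
\[
c(V\backslash e)=\sum_{F\in\LL(M)}c(V_F)\,[p_*\Eu_{Y_F}:\infty].
\]
By Lemma \ref{vanishing}, only $F=\emptyset$ and $F=\{e\}$ can contribute. The first contributes $c(V)$. If $\{e\}$ is a flat, then $Y_{\{e\}}=L$ and $p_*\Eu_L=\chi(\PP^1)\one_{\{\infty\}}$, so the second contributes $2\,c(V/e)$. If $\{e\}$ is not a flat, this term is absent; but then $M/e$ has a loop, so $c(V/e)=0$.
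\end{proof}

\section{Solving the recursion}

\begin{corollary}\label{closed}
For any subspace $V\subset\C^E$ with matroid $M$, we have $c(V)=2^{\rk M}\chi_M(1/2)$.
\end{corollary}

\begin{proof}
By \eqref{whitney}, the right side is $b(M)=\sum_{S\subset E}(-1)^{|S|}2^{\rk S}$. Both sides are $1$ if $E$ is empty, and both are $0$ if $M$ has a loop. Otherwise choose $e\in E$. Separating the subsets that contain $e$ gives $b(M)=b(M\backslash e)-2\,b(M/e)$. The claim follows from Proposition \ref{recursion} by induction on $|E|$.
\end{proof}

This is all that Theorem \ref{main} requires. To obtain the Euler obstruction, we invert Lemma \ref{expansion}.

\begin{proof}[Proof of Theorem \ref{euler}]
Apply Lemma \ref{expansion} to $V^G$ for each flat $G$. By Corollary \ref{closed},
\[
\one_{O_G}=\sum_F B_{FG}\,\Eu_{Y_F},\qquad B_{FG}=\sum_{F\subset H\subset G}\mu(F,H)\,2^{\rk H-\rk F},
\]
where all indices are flats. Let $\zeta$ be the zeta matrix of $\LL(M)$, so that $\zeta^{-1}=\mu$, and let $D$ be the diagonal matrix with entries $2^{\rk F}$. Then $B=D^{-1}\mu D\zeta$, so $B^{-1}=\mu D^{-1}\zeta D$. The value of $\Eu_Y$ on $O_F$ is therefore
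\[
(B^{-1})_{FE}=\sum_{H\supset F}\mu(F,H)\,2^{d-\rk H}=\chi_{M_F}(2).
\]
The theorem is the case $F=\emptyset$.
\end{proof}

\section{Microlocal multiplicity}

\begin{proof}[Proof of Theorem \ref{main}]
The orbit $O_F$ is the copy of $V^F$ in the closed subvariety $(\PP^1)^F\times\{\infty\}^{E\setminus F}$. So Corollary \ref{closed} gives $[\one_{O_F}:\infty]=c(V^F)=2^{\rk F}\chi_{M^F}(1/2)$. By \eqref{coefficient} and \eqref{stalks},
\[
m_M=(-1)^d\sum_FP_{M_F}(1)\,[\one_{O_F}:\infty]=(-1)^d\sum_F2^{\rk F}\chi_{M^F}(1/2)\,P_{M_F}(1).\qedhere
\]
\end{proof}

We close with Wang's conjecture. Nothing above depends on what follows.

From now on $M$ is an arbitrary matroid, possibly with loops. Put $z(M)=\sum_{F\in\LL(M)}P_{M_F}(1)$. This is the value at $1$ of the $Z$-polynomial, and it depends only on the lattice of flats. Substituting \eqref{whitney} in the formula of Theorem \ref{main} and exchanging the sums gives
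\begin{equation}\label{subsets}
m_M=(-1)^{\rk M}\sum_{S\subset E}(-1)^{|S|}\,2^{\rk S}z(M/S).
\end{equation}
We use \eqref{subsets} as the definition when $M$ has a loop. In that case its terms cancel in pairs, and $m_M=0$.

For a loopless matroid $N$, let $\tau(N)$ be the coefficient of $t^{(\rk N-1)/2}$ in $P_N(t)$, which is zero when $\rk N$ is even. Kazhdan--Lusztig polynomials of matroids have nonnegative coefficients \cite{BHMPW}, so $\tau(N)\geq0$. For $e\in E$, let $\mathcal{S}_e$ be the set of flats $F$ such that $e\notin F$ and $F\cup e$ is a flat. If $e$ is not a coloop, the deletion formula of Braden and Vysogorets \cite[Theorem 2.8]{BV} gives
\begin{equation}\label{bv}
z(M)=z(M\backslash e)+\sum_{F\in\mathcal{S}_e}\tau(M_{F\cup e})\,z(M^F).
\end{equation}
They state it for simple matroids, but the general case follows. If $e$ is a loop or has a parallel element, then $\mathcal{S}_e$ is empty and deleting $e$ does not change the lattice of flats. Otherwise one passes to the simplification.

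\begin{lemma}\label{mrecursion}
If $e$ is neither a loop nor a coloop of $M$, then
\[
m_M=m_{M\backslash e}+2\,m_{M/e}+\sum_{F\in\mathcal{S}_e}\tau(M_{F\cup e})\,m_{M^F}.
\]
\end{lemma}

\begin{proof}
The terms of \eqref{subsets} with $e\in S$ add up to $2\,m_{M/e}$. If $e\notin S$, then $e$ is not a coloop of $M/S$, and \eqref{bv} for $M/S$ reads
\[
z(M/S)=z\big((M\backslash e)/S\big)+\sum_{F\in\mathcal{S}_e,\ F\supset S}\tau(M_{F\cup e})\,z(M^F/S).
\]
Multiply by $(-1)^{\rk M+|S|}2^{\rk S}$ and sum over $S\subset E\setminus\{e\}$. This gives the other terms of the lemma. The signs agree because $\rk(M\backslash e)=\rk M$, and because $\rk F\equiv\rk M\pmod 2$ whenever $\tau(M_{F\cup e})\neq0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{positive}]
We use induction on $|E|$, starting from $m_\emptyset=1$. The Kazhdan--Lusztig polynomial is multiplicative under direct sums \cite[Proposition 2.7]{EPW}. Hence so is $z$, and by \eqref{subsets} so is $m$, as Wang also observed. We may therefore assume that $M$ is connected.

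In rank one, the defining formula gives $m_M=0$. In rank two, $M$ has $k\geq3$ flats of rank one, and the formula gives $m_M=1-k+(2k-3)=k-2>0$.

Suppose that $\rk M\geq3$, and choose $e\in E$. It is neither a loop nor a coloop. Every term on the right side of Lemma \ref{mrecursion} is nonnegative, by induction and the vanishing of $m$ on matroids with loops. By Tutte's theorem \cite[Theorem 4.3.1]{Oxl}, at least one of $M\backslash e$ and $M/e$ is connected. That matroid has rank at least two, so its term is positive by induction. Thus $m_M>0$.
\end{proof}

\begin{thebibliography}{BHMPW}

\bibitem[Alu]{Alu} P. Aluffi, \emph{Projective duality and a Chern--Mather involution}, Trans. Amer. Math. Soc. \textbf{370} (2018), 1803--1822.

\bibitem[BEST]{BEST} A. Berget, C. Eur, H. Spink and D. Tseng, \emph{Tautological classes of matroids}, Invent. Math. \textbf{233} (2023), 951--1039.

\bibitem[BHMPW]{BHMPW} T. Braden, J. Huh, J. Matherne, N. Proudfoot and B. Wang, \emph{Singular Hodge theory for combinatorial geometries}, arXiv:2010.06088.

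\bibitem[BKW]{BKW} C. Briand, L. Kayser and J. Weigert, \emph{Polar degrees of matroids}, arXiv:2606.26281.

\bibitem[BV]{BV} T. Braden and A. Vysogorets, \emph{Kazhdan--Lusztig polynomials of matroids under deletion}, Electron. J. Combin. \textbf{27} (2020), no. 1; arXiv:1909.09888.

\bibitem[EPW]{EPW} B. Elias, N. Proudfoot and M. Wakefield, \emph{The Kazhdan--Lusztig polynomial of a matroid}, Adv. Math. \textbf{299} (2016), 36--70.

\bibitem[Ern]{Ern} L. Ernstr\"om, \emph{Topological Radon transforms and the local Euler obstruction}, Duke Math. J. \textbf{76} (1994), 1--21.

\bibitem[GKZ]{GKZ} I. M. Gelfand, M. M. Kapranov and A. V. Zelevinsky, \emph{Discriminants, resultants, and multidimensional determinants}, Birkh\"auser, 1994.

\bibitem[HW]{HW} J. Huh and B. Wang, \emph{Enumeration of points, lines, planes, etc.}, Acta Math. \textbf{218} (2017), 297--317.

\bibitem[KS]{KS} M. Kashiwara and P. Schapira, \emph{Sheaves on manifolds}, Grundlehren Math. Wiss. 292, Springer, 1990.

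\bibitem[LRS]{LRS} L. L\'opez de Medrano, F. Rinc\'on and K. Shaw, \emph{Chern--Schwartz--MacPherson cycles of matroids}, Proc. Lond. Math. Soc. \textbf{120} (2020), 1--27.

\bibitem[Mac]{Mac} R. MacPherson, \emph{Chern classes for singular algebraic varieties}, Ann. of Math. \textbf{100} (1974), 423--432.

\bibitem[MS]{MS} L. Maxim and J. Sch\"urmann, \emph{Constructible sheaf complexes in complex geometry and applications}, Handbook of Geometry and Topology of Singularities III, Springer, 2022; numbering as in arXiv:2105.13069.

\bibitem[Oxl]{Oxl} J. Oxley, \emph{Matroid theory}, second edition, Oxford University Press, 2011.

\bibitem[Wan]{Wan} Y. Wang, \emph{Microlocal multiplicity of matroid Schubert varieties}, arXiv:2408.09654.

\end{thebibliography}

\end{document}
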